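\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}

\title[Carath\'eodory Numbers from Finite Orbits]{The Mass Norm on the Exterior Algebra: Carath\'eodory Numbers from Finite Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

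\begin{document}

\begin{abstract}
The mass of a $k$-vector in $\R^n$ is attained by a sum of at most $\binom nk$ simple $k$-vectors. We prove that this bound is asymptotically sharp for every $k\geq 3$: on a non-empty open set of $k$-vectors at least $(1-O(k^3n^{-1/3}))\binom nk$ terms are needed. This determines the Carath\'eodory numbers of the Grassmann orbitopes up to a factor $1+o(1)$ for fixed $k$, and we find their logarithms up to such a factor for all $3\leq k=o(n)$. We also show that the largest nuclear rank of a real $n\times\dots\times n$ tensor of fixed order $k\geq3$ is $(1-o(1))\,n^k$. The proofs construct calibrations whose calibrated planes form one finite orbit that spans a very large subspace.
\end{abstract}

\maketitle

\noindent
\textbf{Key words:} Carath\'eodory number, mass norm, calibration, Grassmann orbitope, nuclear rank

\setcounter{tocdepth}{1}
\tableofcontents

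\section{Introduction}

The mass norm on $\bigwedge^k\R^n$ and its dual, the comass norm, are basic tools in geometric measure theory and in calibrated geometry \cite{federer,harveyLawson,morgan}. The unit ball of the mass norm is the convex hull of the oriented Grassmannian and is called the Grassmann orbitope. Its faces have been classified in small dimensions \cite{dadokHarvey,harveyMorgan}, and it is one of the main examples in the theory of orbitopes \cite{sss}. The analogous norm on $(\R^n)^{\otimes k}$ is the nuclear norm \cite{friedlandLim,bfz}.

Every $k$-vector $w$ is a sum of at most $\binom nk$ simple $k$-vectors whose lengths add up to the mass of $w$, see \cite[1.8.1]{federer}. Let $\cC_{k,n}$ be the least number that can replace $\binom nk$ in this statement. Up to an additive $1$ it is the Carath\'eodory number of the Grassmann orbitope. Sanyal, Sottile, and Sturmfels ask for the Carath\'eodory numbers of orbitopes, and when the lower bound coming from secant varieties is tight \cite[Questions 3 and 7]{sss}. For $k=2$ the normal form of skew-symmetric matrices gives $\cC_{2,n}=\lfloor n/2\rfloor$. For $k\geq 3$ the general bounds known to us are
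\[\frac{1}{k(n-k)+1}\binom nk \quad\leq\quad \cC_{k,n} \quad\leq\quad \binom nk,\]
where the lower one is a count of parameters. They leave the order of growth open.

We show that the upper bound is asymptotically correct. For all $n\geq k\geq3$, Theorem~\ref{thm:grassmann} gives
\[\cC_{k,n}\quad\geq\quad \left(1-\frac{340\,k^3}{n^{1/3}}\right)\binom nk,\]
and that many terms are needed on a non-empty open set of $k$-vectors. For the largest nuclear rank $\cN_{k,n}$ of a tensor in $(\R^n)^{\otimes k}$, Theorem~\ref{thm:nuclear} gives
\[\left(1-\frac{168\,k^4}{n^{1/2}}\right) n^k\quad\leq\quad\cN_{k,n}\quad\leq\quad n^k.\]
In Section~\ref{sec:large} we let $k$ grow and obtain $\log\cC_{k,n}\sim\log\binom nk$ whenever $3\leq k=o(n)$. We do not determine the exact values, see Remark~\ref{rem:open}.

Our lower bounds come from supporting functionals with finitely many contact points. This principle is used for moment cones in \cite{reznick,didioSchmuedgen} and for completely positive matrices in \cite{bsu}. Riener and Schweighofer \cite{rienerSchweighofer} and di~Dio and Kummer \cite{didioKummer} take as contact set a grid cut out by a sum of squares and compute the dimension of its span. We use a grid as well. A calibration, however, is linear in the Pl\"ucker coordinates, so a sum of squares cannot simply be written down. In Section~\ref{sec:grid} we obtain one as the second order term in a perturbation of the K\"ahler form. The resulting grid is an orbit of a group of sign changes and lives in very few coordinates. We then adjoin all other coordinates in such a way that the contact set stays a single orbit. The dimension of its span is a number of characters, which we count in Sections~\ref{sec:tensors} and~\ref{sec:grassmann}.

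\section{Preliminaries}

\subsection{Carath\'eodory Numbers}
Let $W$ be a finite dimensional Euclidean space and let $X=-X$ be a compact subset of its unit sphere that spans $W$. The norm with unit ball $\conv X$ is
\[\|w\|_X=\min\{c_1+\dots+c_r \mid w=c_1\xi_1+\dots+c_r\xi_r,\ c_i>0,\ \xi_i\in X\}.\]
A decomposition of $w$ that attains the minimum is called \emph{optimal}.

\begin{dfn}
For $w\in W$ let $\cC_X(w)$ be the least number of terms in an optimal decomposition of $w$. We set $\cC_X:=\max_{w\in W}\cC_X(w)$.
\end{dfn}

Carath\'eodory's theorem, applied in a supporting hyperplane, gives $\cC_X\leq\dim W$. For a boundary point of $\conv X$ the optimal decompositions are its representations as a convex combination of points of $X$. An interior point is a convex combination of a boundary point $\sum c_i\xi_i$ and $\pm\xi_1$. So the Carath\'eodory number of the convex body $\conv X$ is $\cC_X$ or $\cC_X+1$.

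We need two cases. For a Euclidean space $V$ let $\Gr_k(V)\subset\bigwedge^kV$ be the set of simple $k$-vectors of length one. We identify them with oriented $k$-planes. For $X=\Gr_k(\R^n)$ the norm $\|\cdot\|_X$ is the \emph{mass}, and $\cC_{k,n}=\cC_X$. If $X\subset(\R^n)^{\otimes k}$ is the set of rank one tensors of length one, then $\|\cdot\|_X$ is the \emph{nuclear norm}, $\cC_X(w)$ is the \emph{nuclear rank} of $w$ \cite[\S4]{friedlandLim}, and $\cN_{k,n}=\cC_X$.

The \emph{contact set} $F(\varphi)$ of a linear functional $\varphi\neq0$ on $W$ is the set of points of $X$ at which $\varphi|_X$ attains its maximum. The next lemma combines a standard argument, see e.g.\ \cite[Thm.\ 18]{didioSchmuedgen}, with the semicontinuity observed in \cite[\S4]{friedlandLim}.

\begin{lem}\label{lem:finite}
If $F(\varphi)$ is finite, then $\cC_X(w)\geq\dim\lin F(\varphi)$ for all $w$ in a non-empty open subset of $W$.
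\end{lem}
\begin{proof}
Let $R=\dim\lin F(\varphi)$ and $\mu=\max_X\varphi$. The combinations of the elements of $F(\varphi)$ with positive coefficients form an open subset of $\lin F(\varphi)$. Hence one of them, say $w$, lies in none of the finitely many subspaces spanned by fewer than $R$ elements of $F(\varphi)$. Every decomposition $w=\sum c_i\xi_i$ satisfies $\varphi(w)\leq\mu\sum c_i$, with equality if and only if all $\xi_i$ lie in $F(\varphi)$. Equality occurs for the decomposition we started with. So the optimal decompositions of $w$ use only $F(\varphi)$, and $\cC_X(w)\geq R$. Finally, the set $\{w\mid\cC_X(w)<R\}$ is closed, because $X$ is compact and the norm is continuous.
\end{proof}

\subsection{Contact Sets of Forms}
From now on contact sets are taken with respect to $X=\Gr_k(V)$. A \emph{$k$-form} is an element $\varphi\in\bigwedge^kV^*$, and $\mu=\max_X\varphi$ is its \emph{comass}. Thus $\varphi/\mu$ is a calibration and $F(\varphi)$ is the set of calibrated planes. If $V$ is a subspace of $V'$ and $\varphi$ is pulled back by the orthogonal projection, then comass and contact set do not change, because the projection strictly shortens every $\xi\in\Gr_k(V')$ that does not lie in $V$.

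Let $\xi=f_1\wedge\dots\wedge f_k$ with orthonormal $f_i$. The planes near $\xi$ are the graphs
\[\det(1+B^TB)^{-1/2}\,(f_1+Bf_1)\wedge\dots\wedge(f_k+Bf_k),\qquad B\in\Hom(\xi,\xi^\perp).\]
If $\xi\in F(\varphi)$, then the quadratic term of $\varphi$ in these coordinates is
\begin{equation}\label{eq:hessian}
Q_\varphi(B)=\sum_{i<j}\varphi(f_1\wedge\dots\wedge Bf_i\wedge\dots\wedge Bf_j\wedge\dots\wedge f_k)-\frac\mu2\,|B|^2.
\end{equation}

\begin{dfn}
The contact set $F(\varphi)$ is \emph{non-degenerate} if it is a submanifold of $\Gr_k(V)$, possibly finite, and at each of its points the kernel of $Q_\varphi$ is its tangent space.
\end{dfn}

On $\C^{m+1}$ we use real coordinates $p_0,q_0,\dots,p_m,q_m$, given by the real and imaginary parts. We write $J$ for the complex structure and $\omega=\sum_ip_i\wedge q_i$ for the K\"ahler form, so that $\omega(v,v')=\langle Jv,v'\rangle$. Products as in the next lemma are studied in \cite{harveyLawson,morgan}. We give a proof because we also need the second order information.

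\begin{lem}\label{lem:product}
Let $\psi\neq0$ be a form on $V$ whose contact set is finite and non-degenerate.
\begin{enumerate}[i)]
\item Let $e$ be the coordinate of the line $\R$ and $E$ its unit vector. The form $e\wedge\psi$ on $\R\oplus V$ has the contact set $\{E\wedge\zeta\mid\zeta\in F(\psi)\}$.
\item The form $\omega\wedge\psi$ on $\C^{m+1}\oplus V$ has the contact set
\[\{u\wedge Ju\wedge\zeta\mid u\in\C^{m+1},\ |u|=1,\ \zeta\in F(\psi)\}\;\cong\;\C\mathbb{P}^m\times F(\psi).\]
\end{enumerate}
Both contact sets are non-degenerate.
\end{lem}
\begin{proof}
Let $\mu$ be the comass of $\psi$.

(i): A plane $\xi$ has an oriented orthonormal basis with $f_2,\dots,f_k\in V$. Then $(e\wedge\psi)(\xi)=e(f_1)\,\psi(f_2\wedge\dots\wedge f_k)$, which gives the contact set. At $E\wedge\zeta$, formula \eqref{eq:hessian} reads $Q_\psi(B|_\zeta)-\frac\mu2|BE|^2$, which is negative definite.

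(ii): Given a plane $\xi$, choose an orthonormal basis $f_1,\dots,f_k$ such that $\omega|_\xi=\sum_j\lambda_jf_{2j-1}^*\wedge f_{2j}^*$ with $\lambda_j\geq0$. Let $P$ and $P'$ be the orthogonal projections to $\C^{m+1}$ and $V$. We have $\lambda_j\leq|Pf_{2j-1}|\,|Pf_{2j}|\leq 1$, so Cauchy--Schwarz gives $|P'f_{2j-1}|\,|P'f_{2j}|\leq1-\lambda_j$. Let $\xi_j$ be the product of the $f_i$ with $i\neq 2j-1,2j$. By Hadamard's inequality,
\[|(\omega\wedge\psi)(\xi)|\leq\sum_j\lambda_j|\psi(\xi_j)|\leq\mu\sum_j\lambda_j\prod_{l\neq j}(1-\lambda_l)\leq\mu.\]
Indeed, the last sum is the probability that exactly one of several independent events with probabilities $\lambda_j$ occurs. Equality forces one $\lambda_j$ to be $1$ and the others to be $0$. Then $f_{2j-1}\in\C^{m+1}$, $f_{2j}=Jf_{2j-1}$, and $|\psi(\xi_j)|=\mu$. This gives the contact set.

At $u\wedge Ju\wedge\zeta$ split $B$ into four blocks. The block $B_1$ maps $\C u$ to $\C^{m+1}$, the block $B_2$ maps $\zeta$ to $V$, and $B_3,B_4$ are the two mixed blocks. The form $\omega\wedge\psi$ vanishes on a product of vectors from $\C^{m+1}\cup V$ unless exactly two of them lie in $\C^{m+1}$. Moreover, $\omega(u,v)=\omega(Ju,v)=0$ for $v\perp\C u$. Hence the sum in \eqref{eq:hessian} consists of $\mu\,\omega(B_1u,B_1Ju)$ and the corresponding sum for $\psi$ and $B_2$. Therefore
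\[Q_{\omega\wedge\psi}(B)=Q_\psi(B_2)-\frac\mu2\Bigl(|B_1Ju-JB_1u|^2+|B_3|^2+|B_4|^2\Bigr).\]
The kernel consists of the complex linear maps $B_1$, and this is the tangent space of $\C\mathbb{P}^m$.
\end{proof}

We next describe what happens when new coordinates $z_1,\dots,z_q$ are coupled weakly to a form. Let $\alpha_1,\dots,\alpha_q$ be $(k-1)$-forms on $V$. For $\eta\in\Gr_k(V)$ define $a_j(\eta)\in\eta^*$ by
\[(b\wedge\alpha_j)(\eta)=\langle b,a_j(\eta)\rangle\quad\text{for all }b\in\eta^*,\qquad\text{and set}\qquad A(\eta):=\sum_{j=1}^q|a_j(\eta)|^2.\]
Up to sign, $a_j(\eta)$ is the Hodge dual of the restriction $\alpha_j|_\eta$, so both have the same length. For $b=(b_1,\dots,b_q)\in(\eta^*)^q$ we write $(\eta,b)\in\Gr_k(V\oplus\R^q)$ for the graph of $b\colon\eta\to\R^q$. The proof of the following lemma is a Lyapunov--Schmidt reduction.

\begin{lem}\label{lem:adjoin}
Let $\varphi\neq 0$ be a $k$-form on $V$ with comass $\mu$ and non-degenerate contact set $M$. Assume that $A|_M$ attains its maximum at finitely many points $\eta_1,\dots,\eta_s$ and that these are non-degenerate critical points of $A|_M$. (This holds if $M$ is finite.) Consider on $V\oplus\R^q$ the forms
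\[\varphi_\eps=\varphi+\eps\sum_{j=1}^qz_j\wedge\alpha_j.\]
For all small $\eps>0$ there are planes $\xi_1(\eps),\dots,\xi_s(\eps)$ with the following properties.
\begin{enumerate}[i)]
\item $\xi_i(\eps)$ is a non-degenerate local maximum of $\varphi_\eps$. It is the only critical point of $\varphi_\eps$ in a neighbourhood of $\eta_i$ that does not depend on $\eps$.
\item $F(\varphi_\eps)\subseteq\{\xi_1(\eps),\dots,\xi_s(\eps)\}$.
\item $\xi_i(\eps)=(\eta,b)$, where $\eta\to\eta_i$ and $b_j/\eps\to a_j(\eta_i)/\mu$ as $\eps\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have
\[\varphi_\eps(\eta,b)=\frac{\varphi(\eta)+\eps\sum_j\langle b_j,a_j(\eta)\rangle}{\det(1+b^Tb)^{1/2}}.\]
In a tubular neighbourhood of $M$ in $\Gr_k(V)$ write $\eta=(y,v)$ with $y\in M$ and $v$ normal to $M$. Then a neighbourhood of $M$ in $\Gr_k(V\oplus\R^q)$ is a disc bundle over $M$ with fibre coordinates $(v,b)$, and
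\[\varphi_\eps=\mu-H_y(v)-\frac\mu2|b|^2+\eps\sum_j\langle b_j,a_j(y)\rangle+O\bigl(|(v,b,\eps)|^3\bigr)\]
with positive definite quadratic forms $H_y$. Since $M$ is compact, we can fix the radius of the discs so that for all small $|\eps|$ the Hessian of $\varphi_\eps$ along the discs is negative definite. By the implicit function theorem the disc over $y$ contains a critical point $\sigma(y,\eps)$ of the restriction of $\varphi_\eps$ to that disc. It is unique, it is the maximum on the disc, it depends smoothly on $(y,\eps)$, and it has coordinates $v=O(\eps^2)$ and $b_j=\eps a_j(y)/\mu+O(\eps^2)$. Hence
\[\varphi_\eps(\sigma(y,\eps))=\mu+\eps^2h_\eps(y),\qquad h_\eps(y)=\frac{A(y)}{2\mu}+\eps R(y,\eps),\]
with a smooth function $R$.

For $\eps\neq0$ the critical points of $\varphi_\eps$ in the disc bundle are the points $\sigma(y,\eps)$ with $y$ critical for $h_\eps$. Non-degenerate local maxima correspond to each other, since the Hessian of $\eps^2h_\eps$ is a Schur complement of that of $\varphi_\eps$. Now $h_\eps\to A/(2\mu)$ in $C^2(M)$. So $h_\eps$ has exactly one critical point in a fixed small neighbourhood of each $\eta_i$. This point is a non-degenerate local maximum and tends to $\eta_i$, and all global maxima of $h_\eps$ are among these points. Finally, $F(\varphi_0)=M$, so $F(\varphi_\eps)$ lies in the disc bundle for small $\eps$.
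\end{proof}

\begin{rem}\label{rem:symmetry}
Suppose that a diffeomorphism of $\Gr_k(V\oplus\R^q)$ preserves all functions $\varphi_\eps$ and maps $\eta_i$ to $\eta_j$. By (i) and (iii) it maps $\xi_i(\eps)$ to $\xi_j(\eps)$ for small $\eps$.
\end{rem}

\section{Calibrations with a Grid as Contact Set}
\label{sec:grid}

Let $V$ be a Euclidean space with orthonormal coordinates, and let $\Gamma$ be a finite dimensional vector space over $\F_2$. We give each coordinate $x$ a \emph{label} $\gamma(x)\in\Gamma$. The group $G=\Hom(\Gamma,\{\pm1\})$ acts on $V$, where $g\in G$ multiplies the coordinate $x$ by $g(\gamma(x))$. A \emph{monomial} is a wedge product of distinct coordinates, and its label is the sum of their labels. A form is \emph{invariant} under $G$ if and only if all its monomials have label $0$.

\begin{lem}\label{lem:span}
Let $\xi\in\bigwedge^kV$. Then $\dim\lin G\xi$ is the number of different labels of the monomials of degree $k$ that do not vanish at $\xi$.
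\end{lem}
\begin{proof}
Write $\xi=\sum_\gamma\xi_\gamma$, where $g$ acts on $\xi_\gamma$ by $g(\gamma)$. We have
\[\xi_\gamma=|G|^{-1}\sum_{g\in G}g(\gamma)\,g\xi,\]
so the non-zero $\xi_\gamma$ form a basis of $\lin G\xi$. The coefficients of $\xi_\gamma$ are the values at $\xi$ of the monomials with label $\gamma$.
\end{proof}

We also give each coordinate one of $k$ \emph{colours}, so that $V=V_1\oplus\dots\oplus V_k$. A $k$-form is \emph{multilinear} if each of its monomials contains every colour once. A plane is \emph{split} if it equals $v_1\wedge\dots\wedge v_k$ with unit vectors $v_c\in V_c$. A coordinate $x$ of colour $c$ restricts to $x(v_c)\,v_c^*$ on such a plane, where $v_1^*,\dots,v_k^*$ is the dual basis.

\begin{dfn}
A $k$-form $\varphi\neq0$ and a plane $\xi$ form an \emph{admissible pair} of degree $k$ if
\begin{enumerate}[a)]
\item $\varphi$ is invariant and multilinear,
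\item $F(\varphi)=G\xi$, and this contact set is non-degenerate,
\item $\xi$ is split and no coordinate vanishes identically on $\xi$,
\item every colour has a coordinate with label $0$.
\end{enumerate}
We regard $\varphi=\xi=1$ on $V=0$ as an admissible pair of degree $0$.
\end{dfn}

\begin{lem}\label{lem:orbit}
In Lemma~\ref{lem:adjoin} let $\varphi$ be invariant, and give the $z_j$ labels such that all $z_j\wedge\alpha_j$ are invariant. Assume that $\eta_1,\dots,\eta_s$ form one orbit of $G$. Then the following hold for small $\eps>0$.
\begin{enumerate}[i)]
\item $F(\varphi_\eps)=G\xi_1(\eps)$, and this contact set is non-degenerate.
\item Assume also that the $z_j$ have colours such that all $\varphi_\eps$ are multilinear, that $\eta_1$ satisfies (c) in $V$, that (d) holds, and that all $a_j(\eta_1)$ are non-zero. Then $(\varphi_\eps,\xi_1(\eps))$ is admissible.
\end{enumerate}
\end{lem}
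\begin{proof}
(i): By Remark~\ref{rem:symmetry} the $\xi_i(\eps)$ form one orbit. So $\varphi_\eps$ has the same value at all of them, and the claim follows from Lemma~\ref{lem:adjoin}.

(ii): Let $\tau_c$ change the sign of all coordinates of colour $c$. The map $\xi\mapsto-\tau_c\xi$ preserves multilinear forms and fixes $\eta_1$. By Remark~\ref{rem:symmetry} it fixes $\xi_1(\eps)$. This holds for all $c$, so $\xi_1(\eps)$ is the direct sum of its intersections with the $k$ colour spaces, and each intersection has odd dimension. Hence $\xi_1(\eps)$ is split. By Lemma~\ref{lem:adjoin}(iii) neither an old nor a new coordinate vanishes identically on it.
\end{proof}

The next lemma lets us add labels. It is the reason for the assumption $k\geq3$.

\begin{lem}\label{lem:add}
Let $(\varphi,\xi)$ be admissible with $\xi=v_1\wedge\dots\wedge v_k$. Let $c$ be a colour, and let $x,x'$ be coordinates whose colours differ from each other and from $c$.
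\begin{enumerate}[i)]
\item There is a monomial $\alpha$ of degree $k-1$ with label $\gamma(x)+\gamma(x')$ whose covector $a(\xi)$ is a non-zero multiple of $v_c^*$.
\item One can adjoin a coordinate with colour $c$ and label $\gamma(x)+\gamma(x')$ and obtain an admissible pair on the larger space.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha$ be the product of $x$, $x'$, and one coordinate with label $0$ from each of the other $k-3$ colours different from $c$. By (c) its restriction to $\xi$ is a non-zero multiple of $\bigwedge_{d\neq c}v_d^*$. This proves (i). The group $G$ changes $\alpha$ only by signs, so $A$ is constant on $F(\varphi)=G\xi$. Now (ii) follows from Lemma~\ref{lem:orbit}.
\end{proof}

Addition does not enlarge the span of the labels. New independent labels come from the following grid.

\begin{lem}\label{lem:grid}
Let $k\geq 3$ and $m\geq1$. Let $(\psi,\zeta)$ be an admissible pair of degree $k-2$ with colours $3,\dots,k$ and label space $\Gamma$. Let $\beta_1,\dots,\beta_m$ be a basis of $\F_2^m$. By adjoining $2(m+1)+\binom{m+1}2$ coordinates with colours in $\{1,2,3\}$ and labels in $\F_2^m$ one obtains an admissible pair of degree $k$ with label space $\Gamma\oplus\F_2^m$, in which each $\beta_i$ occurs in the colours $1$ and $2$.
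\end{lem}
\begin{proof}
Put $\beta_0=0$. Adjoin $\C^{m+1}$, give $p_i$ colour $1$ and $q_i$ colour $2$, and give both the label $\beta_i$. The form $\varphi=\omega\wedge\psi$ is invariant and multilinear. By Lemma~\ref{lem:product} its contact set $M\cong\C\mathbb{P}^m\times F(\psi)$ is non-degenerate.

For $d=4,\dots,k$ let $x_d$ be a coordinate with colour $d$ and label $0$. For $0\leq i<j\leq m$ adjoin a coordinate $z_{ij}$ with colour $3$ and label $\beta_i+\beta_j$, and put
\[\alpha_{ij}=(p_i\wedge q_j+p_j\wedge q_i)\wedge x_4\wedge\dots\wedge x_k.\]
Then $z_{ij}\wedge\alpha_{ij}$ is invariant and multilinear. Since $(p_i\wedge q_j)(u\wedge Ju)=\operatorname{Re}u_i\bar u_j$, at the point $u\wedge Ju\wedge g\zeta$ of $M$ we have
\[|a_{ij}|^2=4\lambda\,(\operatorname{Re}u_i\bar u_j)^2.\]
Here $\lambda>0$ is the product of the squared lengths of $x_4|_\zeta,\dots,x_k|_\zeta$, which does not depend on $g$. Using $(\operatorname{Re}u_i\bar u_j)^2=|u_i|^2|u_j|^2-(\operatorname{Im}u_i\bar u_j)^2$ and $|u|=1$ we find
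\begin{equation}\label{eq:sos}
\frac A\lambda=\frac{2m}{m+1}-2\sum_{i=0}^m\Bigl(|u_i|^2-\frac1{m+1}\Bigr)^2-4\sum_{i<j}(\operatorname{Im}u_i\bar u_j)^2.
\end{equation}
The squares in \eqref{eq:sos} vanish simultaneously exactly on the grid
\[\{(1:\pm1:\dots:\pm1)\}\subset\C\mathbb{P}^m.\]
At each grid point the $2m$ functions $|u_j|^2-\frac1{m+1}$ and $\operatorname{Im}u_0\bar u_j$, $1\leq j\leq m$, are local coordinates of $\C\mathbb{P}^m$. So the maxima of $A|_M$ are non-degenerate. They form one orbit of the group belonging to $\Gamma\oplus\F_2^m$.

Let $\eta_1=u\wedge Ju\wedge\zeta$ with $u=(1,\dots,1)/\sqrt{m+1}$. This plane is split, none of the $p_i$, $q_i$ and none of the coordinates of $\psi$ vanishes identically on it, and all $a_{ij}(\eta_1)$ are non-zero. The coordinates $p_0$ and $q_0$ have label $0$. Lemma~\ref{lem:orbit} finishes the proof.
\end{proof}

\begin{exm}
For $k=3$ and $\psi=e$ the proof shows that for small $\eps>0$ the form
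\[\omega\wedge e+\eps\sum_{0\leq i<j\leq m}z_{ij}\wedge(p_i\wedge q_j+p_j\wedge q_i)\]
attains its comass at exactly $2^m$ planes, in a space of dimension $O(m^2)$. So the grid is exponentially large compared with the number $m$ of independent labels, at a cost in dimension that is only quadratic in $m$.
\end{exm}

We can now produce many labels without short linear relations, at a cost proportional to their number. For the main theorems one starts from the pair of degree $0$. The general case is needed in Section~\ref{sec:large}.

\begin{prop}\label{prop:labels}
Let $\kappa\geq3$ and $r\geq2$. Every admissible pair of degree $l\geq0$ with label space $\Gamma$ can be extended to an admissible pair of degree $l+\kappa$ with label space $\Gamma\oplus\Gamma'$ such that the following hold.
\begin{enumerate}[i)]
\item There are at most $42\kappa^2r$ new coordinates. They carry the $\kappa$ new colours, and their labels lie in $\Gamma'$.
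\item There are $\theta_1,\dots,\theta_r\in\Gamma'$, each occurring in all new colours, such that no sum of between $1$ and $4\kappa$ of them with different indices is zero.
\end{enumerate}
\end{prop}
\begin{proof}
Let $s=\lceil\log_2r\rceil$, $m=4\kappa s$, and $\Gamma'=\F_2^m$. Note that $2^s<2r$ and $s^2\leq2r$. We choose the $\theta_j$ greedily, as in the Gilbert--Varshamov bound. At most $r^{4\kappa-1}<2^m$ vectors are sums of at most $4\kappa-1$ of $\theta_1,\dots,\theta_{j-1}$, and we take $\theta_j$ different from all of these. It remains to make the $\theta_j$ occur.

Number the new colours $1,\dots,\kappa$, and call a label \emph{complete} if it occurs in all of them. By Lemma~\ref{lem:add} and $\kappa\geq3$, the sum of two complete labels can be made complete by adjoining at most $\kappa$ coordinates.

First apply Lemma~\ref{lem:product}(i) $\kappa-2$ times, adjoining one coordinate with label $0$ in each of the colours $3,\dots,\kappa$. The result is again an admissible pair. Then apply Lemma~\ref{lem:grid}. Now $0$ is complete. Lemma~\ref{lem:add} with $x=p_i$ and $x'=q_0$ makes $\beta_i$ complete with at most $\kappa-2$ further coordinates. So far the number of new coordinates is at most
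\[\kappa(m+1)+\binom{m+1}2=(m+1)\Bigl(\kappa+\frac m2\Bigr)\leq15\kappa^2s^2\leq30\kappa^2r.\]

Divide $\beta_1,\dots,\beta_m$ into $4\kappa$ groups of size $s$, with spans $\Gamma_1,\dots,\Gamma_{4\kappa}$. Adding one basis vector at a time, we make all elements of $\Gamma_1\cup\dots\cup\Gamma_{4\kappa}$ complete. This takes at most $4\kappa\cdot2^s\cdot\kappa\leq8\kappa^2r$ coordinates. Each $\theta_j$ is a sum of $4\kappa$ such elements. Making its partial sums complete takes at most $4\kappa^2$ coordinates for each $j$. The total is at most $42\kappa^2r$.
\end{proof}

\section{Carath\'eodory Numbers for Tensors}
\label{sec:tensors}

For an admissible pair $(\varphi,\xi)$ put $\rho(\varphi):=\dim\lin F(\varphi)$. By (c), the monomials of degree $k$ that do not vanish at $\xi$ are the multilinear ones. So by Lemma~\ref{lem:span}, $\rho(\varphi)$ is the number of different labels of multilinear monomials.

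\begin{prop}\label{prop:extend}
Let $\kappa\geq3$ and $n>168\kappa^3\sqrt n$. Every admissible pair $(\psi,\zeta)$ can be extended by $\kappa$ new colours, with exactly $n$ coordinates each, to an admissible pair $(\varphi,\xi)$ with
\[\rho(\varphi)\quad\geq\quad\bigl(n-168\kappa^3\sqrt n\bigr)^\kappa\cdot\rho(\psi).\]
\end{prop}
\begin{proof}
Let $\Delta=\lceil\sqrt n\rceil\leq2\sqrt n$ and apply Proposition~\ref{prop:labels} with $r=2\kappa\Delta$. This adjoins at most $168\kappa^3\sqrt n$ coordinates. Rename the $r$ labels as $\theta_{c,i}$ and $\theta'_{c,i}$, where $c$ is a new colour and $1\leq i\leq\Delta$.

There are $\Delta^2\geq n$ sums $\theta_{c,i}+\theta'_{c,j}$ for each $c$. By Lemma~\ref{lem:add} we can adjoin coordinates of colour $c$ whose labels are different sums of this form, until the colour has $n$ coordinates. Call these coordinates \emph{outer}. Each new colour has at least $n-168\kappa^3\sqrt n$ of them.

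Choose one outer coordinate in each new colour. The sum of their labels is a sum of $2\kappa$ different elements of the list $\theta_1,\dots,\theta_r$. By Proposition~\ref{prop:labels}(ii) the sum determines these elements, and hence the choice. These sums lie in $\Gamma'$, while the labels of the monomials in the old coordinates lie in $\Gamma$. This gives the required number of labels.
\end{proof}

\begin{thm}\label{thm:nuclear}
Let $k\geq3$ and $n\geq1$. There is a non-empty open set of tensors in $(\R^n)^{\otimes k}$ whose nuclear rank is at least
\[\left(1-\frac{168\,k^4}{n^{1/2}}\right)n^k.\]
In particular, $\cN_{k,n}/n^k\to1$ for fixed $k\geq 3$ and $n\to\infty$.
\end{thm}
\begin{proof}
We may assume that the bound is positive. Apply Proposition~\ref{prop:extend} with $\kappa=k$ to the pair of degree $0$. We get an admissible pair $(\varphi,\xi)$ on $V_1\oplus\dots\oplus V_k$ with $V_c=\R^n$. By Bernoulli's inequality $\rho(\varphi)$ is at least the stated bound.

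The map $v_1\otimes\dots\otimes v_k\mapsto v_1\wedge\dots\wedge v_k$ embeds $V_1\otimes\dots\otimes V_k$ isometrically into the exterior power. It identifies the rank one tensors of length one with the split planes. All planes in $F(\varphi)=G\xi$ are split. Hence $F(\varphi)$ is also the contact set of $\varphi$ on the rank one tensors, and Lemma~\ref{lem:finite} applies. The limit follows from $\cN_{k,n}\leq n^k$.
\end{proof}

\section{Lower Bounds for the Grassmann Orbitope}
\label{sec:grassmann}

A split plane is seen only by multilinear monomials, and these are a small part of all monomials. For the mass norm we therefore give up the colours in the last step and put the new coordinates in general position.

\begin{thm}\label{thm:grassmann}
Let $n\geq k\geq3$. There is a non-empty open set of $k$-vectors in $\R^n$ for which every optimal decomposition into simple $k$-vectors has at least
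\[\left(1-\frac{340\,k^3}{n^{1/3}}\right)\binom nk\]
terms.
\end{thm}
\begin{proof}
We may assume that the bound is positive. Let $\Delta=\lceil n^{1/3}\rceil\leq2n^{1/3}$. Apply Proposition~\ref{prop:labels} to the pair of degree $0$ with $\kappa=k$ and $r=2\Delta^2$. We get an admissible pair $(\varphi,\xi)$ on a space $V$ of dimension $n_0\leq84k^2\Delta^2$. Note that
\begin{equation}\label{eq:small}
n_0+k\Delta^2\leq85k^2\Delta^2\leq340k^2n^{2/3}<n.
\end{equation}
Rename the $r$ labels as $\theta_{h,i}$ and $\theta'_{h,i}$ with $1\leq h,i\leq\Delta$. Since $\Delta^3\geq n$, we can choose a set $T$ of $n-n_0$ triples $t=(h,i,j)\in\{1,\dots,\Delta\}^3$. We call $h$ the \emph{block} of $t$ and put $\gamma_t=\theta_{h,i}+\theta'_{h,j}$.

Step i): We adjoin the remaining coordinates. Both summands of $\gamma_t$ occur in every colour. By Lemma~\ref{lem:add}(i), for each colour $c$ there is a monomial with label $\gamma_t$ whose covector at $\xi$ is a non-zero multiple of $v_c^*$. Taking linear combinations, we find a $(k-1)$-form $\alpha_t$ whose monomials all have label $\gamma_t$ and for which $a_t(\xi)$ is any prescribed element of $\xi^*\cong\R^k$. We choose the $\alpha_t$ such that any $k$ of the covectors $a_t(\xi)$, $t\in T$, are linearly independent.

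Adjoin a coordinate $z_t$ with label $\gamma_t$ for each $t\in T$. The form
\[\varphi_\eps=\varphi+\eps\sum_{t\in T}z_t\wedge\alpha_t\]
on $V\oplus\R^T\cong\R^n$ is invariant. The group $G$ changes each $\alpha_t$ only by a sign, so $A$ is constant on $F(\varphi)=G\xi$. By Lemma~\ref{lem:orbit}(i) we have $F(\varphi_\eps)=G\xi(\eps)$ for small $\eps>0$, where $\xi(\eps)\to\xi$. By Lemma~\ref{lem:adjoin}(iii), for different $t_1,\dots,t_k\in T$,
\[\eps^{-k}(z_{t_1}\wedge\dots\wedge z_{t_k})(\xi(\eps))\quad\longrightarrow\quad\mu^{-k}\bigl(a_{t_1}(\xi)\wedge\dots\wedge a_{t_k}(\xi)\bigr)(\xi)\;\neq\;0,\]
where $\mu$ is the comass of $\varphi$. Fix $\eps$ so small that no monomial of degree $k$ in the $z_t$ vanishes at $\xi(\eps)$.

Step ii): We count labels. Let $\{t_1,\dots,t_k\}\subseteq T$ consist of triples from $k$ different blocks. Then $\gamma_{t_1}+\dots+\gamma_{t_k}$ is a sum of $2k$ different elements of the list $\theta_1,\dots,\theta_r$. By Proposition~\ref{prop:labels}(ii) the sum determines these elements. Among them, each of the $k$ blocks $h$ is represented by exactly one $\theta_{h,i}$ and one $\theta'_{h,j}$. So the sum determines $\{t_1,\dots,t_k\}$.

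A block contains at most $\Delta^2$ triples. By \eqref{eq:small} and Bernoulli's inequality, the number of such sets is at least
\[\frac{(n-n_0-k\Delta^2)^k}{k!}\quad\geq\quad\left(1-\frac{340k^2}{n^{1/3}}\right)^k\frac{n^k}{k!}\quad\geq\quad\left(1-\frac{340k^3}{n^{1/3}}\right)\binom nk.\]
By Lemma~\ref{lem:span} this is a lower bound for $\dim\lin F(\varphi_\eps)$. Since $F(\varphi_\eps)$ is finite, Lemma~\ref{lem:finite} proves the theorem.
\end{proof}

The Hodge star is an isometry that preserves simple vectors, so $\cC_{k,n}=\cC_{n-k,n}$. Together with the upper bound $\binom nk$ this gives the following.

\begin{cor}\label{cor:limit}
Let $k=k(n)\geq3$ with $k=o(n^{1/9})$, for instance a constant. Then
\[\lim_{n\to\infty}\frac{\cC_{k,n}}{\binom nk}\quad=\quad\lim_{n\to\infty}\frac{\cC_{n-k,n}}{\binom nk}\quad=\quad1.\]
The same holds for the Carath\'eodory numbers of the convex bodies $\conv\Gr_k(\R^n)$ and $\conv\Gr_{n-k}(\R^n)$.
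\end{cor}

\begin{rem}
Every $k$-vector is a sum of $\binom n{k-1}$ simple ones, as one sees by collecting the terms that share their first $k-1$ basis vectors. So for fixed $k\geq3$ the requirement that the mass be attained can lengthen a decomposition by a factor of order $n$. In particular, the lower bound from secant varieties in \cite[\S2.2]{sss} is too small by such a factor for these orbitopes. For $k=2$ there is no such effect, since the normal form is both shortest and optimal.
\end{rem}

\section{Growing Degree}
\label{sec:large}

For large $k$ the bound of Theorem~\ref{thm:grassmann} is negative. In this range we adjoin the colours three at a time.

\begin{thm}\label{thm:large}\
\begin{enumerate}[i)]
\item If $k\geq3$ and $n\geq10^8k$, then $\cC_{k,n}\geq\bigl(\frac n{4k}\bigr)^{k-2}$.
\item For every $\delta>0$ there is a $K$ such that for all $k\geq 3$ and $n\geq Kk$ we have
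\[\binom nk^{1-\delta}\quad\leq\quad\cC_{k,n}\quad\leq\quad\binom nk.\]
\end{enumerate}
\end{thm}
\begin{proof}
(i): Let $n'=\lfloor n/k\rfloor\geq10^8$ and $q=\lfloor k/3\rfloor$. Then $n'-168\cdot3^3\sqrt{n'}\geq n'/2\geq n/(4k)$. Start with the pair of degree $0$ and apply Proposition~\ref{prop:extend} $q$ times, with $\kappa=3$ and $n'$ coordinates in each colour. Then apply Lemma~\ref{lem:product}(i) $k-3q$ times. We obtain a $k$-form on a space of dimension at most $kn'\leq n$ whose contact set is finite and spans a space of dimension at least
\[\Bigl(\frac n{4k}\Bigr)^{3q}\geq\Bigl(\frac n{4k}\Bigr)^{k-2}.\]
Pull the form back to $\R^n$ and use Lemma~\ref{lem:finite}.

(ii): We may assume $\delta<1$. Let $k\geq4/\delta$ and $K\geq 10^8$. From (i) and $\binom nk\leq(en/k)^k$ we get
\[\frac{\log\cC_{k,n}}{\log\binom nk}\quad\geq\quad\Bigl(1-\frac\delta2\Bigr)\cdot\frac{\log(n/k)-\log4}{\log(n/k)+1},\]
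which is at least $1-\delta$ if $K$ is large. For the finitely many $k<4/\delta$ and large $K$, Theorem~\ref{thm:grassmann} gives $\cC_{k,n}\geq\frac12\binom nk\geq\binom nk^{1-\delta}$.
\end{proof}

\begin{rem}\label{rem:open}
We have not determined the order of $\binom nk-\cC_{k,n}$ for fixed $k$, and there is no reason to think that the exponent $1/3$ is the best one. There is a natural limit to Lemma~\ref{lem:finite}. Contact planes are critical points, so $L\varphi$ vanishes on $F(\varphi)$ for every $L\in\mathfrak{so}(n)$. Hence the codimension of $\lin F(\varphi)$ is at least the dimension of the orbit $SO(n)\varphi$, which is $\binom n2$ when the stabilizer of $\varphi$ is finite. We do not know whether $\cC_{k,n}=\binom nk-\binom n2$ for fixed $k\geq3$ and large $n$. We also do not know the exponential growth rate of $\cC_{k,n}$ when $k$ is proportional to $n$.
\end{rem}

\end{document}
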